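\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\X}{{\mathcal X}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ann}{ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem{maintheorem}{Theorem}

\title{On $\omega$-categorical groups and rings with finitely satisfiable generics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dobrowolski and Krupi\'nski that $\omega$-categorical, generically stable groups and rings are nilpotent-by-finite. The proof needs only the assumption of finitely satisfiable generics.
\end{abstract}
\footnotetext{2020 Mathematics Subject Classification: 03C45, 03C35, 20A15.}
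\footnotetext{Key words and phrases: $\omega$-categorical group, $\omega$-categorical ring, generic stability, finitely satisfiable generics}

\section{Introduction}

Model-theoretic tameness tends to force an $\omega$-categorical group or ring to be nilpotent-by-finite. For stable groups this was shown by Baur, Cherlin and Macintyre \cite{BCM} and by Felgner \cite{Fe}, and for stable rings by Baldwin and Rose \cite{BR}. Macpherson \cite{Ma} extended the result on groups to theories without the strict order property. Krupi\'nski \cite{Kr} treated rings with NIP, and groups having both NIP and fsg (finitely satisfiable generics).

Dobrowolski and Krupi\'nski replaced NIP by a condition on a single type. A group is {\em generically stable} if it has fsg and one of its global generic types is generically stable; for a ring, this is required of the additive group. They proved in \cite{DK1} that $\omega$-categorical, generically stable groups are solvable-by-finite, and in \cite{DK2} that such groups and rings are nilpotent-by-finite.

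Their proof has several stages. Solvability is derived from chain conditions along Morley sequences and from Wilson's description of characteristically simple $\omega$-categorical groups \cite{Wi}. To pass to nilpotency, they analyze interpretable rings of endomorphisms, using the structure of semisimple $\omega$-categorical rings and Cherlin's theorem on nilrings \cite{Ch}, and then follow an argument from \cite{Ma}. The theorem on rings also needs a strengthening of the solvability theorem, which is applied to a group of $3\times 3$ matrices.

We give a direct proof which uses none of these results. It does not use the generically stable type either, so it yields the following statements.

\begin{maintheorem}\label{groups}
An $\omega$-categorical group with fsg is nilpotent-by-finite.
\end{maintheorem}

\begin{maintheorem}\label{rings}
An $\omega$-categorical ring whose additive group has fsg is nilpotent-by-finite.
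\end{maintheorem}

Since fsg is part of the definition of generic stability, these contain Theorems 1 and 2 of \cite{DK2}. The possibility of assuming only fsg was raised in \cite[Section 3]{DK1}.

The idea is to work inside one finite subgroup. If $G$ is connected, then a sufficiently large finite subgroup $K$ detects which sets in a given definable family are generic (Lemma \ref{test}). We deduce that a minimal normal subgroup of $K$ is central in $G$, and finish by induction. In the same way, a minimal left ideal of a sufficiently large finite subring is annihilated by the whole ring.

We quote the basic properties of fsg groups from \cite{HPP}, two classical results of B.~H.~Neumann, and textbook algebra. For Theorem \ref{groups} we also need that finite simple groups of a given exponent have bounded order. This depends on the classification of finite simple groups, as does the earlier proof, through Wilson's theorem. Theorem \ref{rings} does not depend on the classification.

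The reduction to $G^{00}$ and the induction on invariant normal subgroups are taken from \cite{Kr,DK1,DK2}. Lemma \ref{conjugates} is related to the symmetry of almost centralizers studied by Hempel \cite{He} and by Hempel and Palac\'in \cite{HP}. Generic commutator identities in groups with fsg were considered by Palac\'in \cite{Pa}.

\section{Preliminaries}

Throughout, $\C$ is a monster model of an $\omega$-categorical theory. We work in $\C^{eq}$, so quotients by definable normal subgroups or ideals count as definable. An $\omega$-categorical group or ring is one definable in such a $\C$. After naming finitely many parameters, which preserves $\omega$-categoricity, we may take it to be $\emptyset$-definable.

We use two consequences of Ryll-Nardzewski's theorem. First, a finite product of sorts has only finitely many $\Aut(\C)$-invariant subsets, and they are all $\emptyset$-definable. Second, in a given definable group [ring], the subgroups [subrings] generated by $k$ elements are finite, of size bounded in terms of $k$. In particular, a definable group has finite exponent.

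In a group, we write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$, and $Z_2(H)$ denotes the second center of $H$. Rings are associative, possibly non-commutative and possibly without $1$. A ring is nilpotent-by-finite if it has a nilpotent ideal of finite index.

Let $G$ be a $\emptyset$-definable group. It is {\em connected} if none of its proper definable subgroups has finite index. A definable set $X\subseteq G$ is {\em left [right] generic} if $G$ is a finite union of left [right] translates of $X$. A family of subsets of $G$ is {\em uniformly definable} if its members are defined by instances of finitely many formulas.

\begin{definition}
The group $G$ has fsg if there are a global type $p$ concentrated on $G$ and a small model $M_0$ such that each left translate of $p$ is finitely satisfiable in $M_0$.
\end{definition}

The next fact is contained in \cite[Proposition 4.2 and Corollary 4.3]{HPP}.

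\begin{fact}\label{fsg}
Let $p$ witness that $G$ has fsg.\\
(i) The left generic and the right generic definable sets coincide; we call them generic.\\
(ii) Every definable subset of $G$ belonging to $p$ is generic.\\
(iii) There is a smallest type-definable subgroup $G^{00}$ of bounded index in $G$, and it equals the stabilizer of $p$.
\end{fact}

The following consequences are standard; compare \cite[Remark 4.4]{HPP} and \cite[Section 3]{DK1}.

\begin{lemma}\label{basic}
Let $G$ be a $\emptyset$-definable group with fsg. Then $G^{00}$ is a $\emptyset$-definable subgroup of finite index which is connected and has fsg. If $G$ itself is connected, then:\\
(i) the quotient of $G$ by a $\emptyset$-definable normal subgroup is connected and has fsg,\\
(ii) the generic sets form an ultrafilter on the definable subsets of $G$, closed under inversion and under left and right translations,\\
(iii) for every uniformly definable family, some finite subset of $G$ meets all generic members of the family.
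\end{lemma}
{\em Proof.} Let $p$ and $M_0$ witness fsg. The subgroup $G^{00}$ is invariant, hence $\emptyset$-definable, hence of finite index. It is connected by minimality, and a translate of $p$ concentrated on it witnesses fsg. Now assume that $G$ is connected, so $G=G^{00}$.

(i) Connectedness passes to quotients, and the image of $p$ witnesses fsg.

(ii) A generic set has a left translate in $p$. Since $G$ stabilizes $p$, the set itself is in $p$. So, the generic sets are exactly the members of $p$. The closure properties follow from Fact \ref{fsg}(i).

(iii) It suffices to consider the instances of one formula $\varphi(x,y)$. The set $D$ of all $c$ for which $\varphi(G,c)$ is generic is invariant, hence definable. For $c\in D$, the set $\varphi(G,c)$ is in $p$, so it meets $M_0$. Thus, $D$ is covered by the sets $\varphi(a,\C)$, $a\in G(M_0)$, and by compactness finitely many of them suffice. \hfill $\blacksquare$\\

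The next lemma is the main tool in both proofs.

\begin{lemma}\label{test}
Let $G$ be a connected $\emptyset$-definable group with fsg, let $\X$ be a uniformly definable family of subsets of $G$, and let $n\geq 2$. There is a finite $A\subseteq G$ such that, for every subgroup $K\supseteq A$ and every $X\in\X$:\\
(i) if $K$ is covered by at most $n$ left translates of $X$, then $X$ is generic,\\
(ii) if $K\cap X$ is a subgroup of index at most $n$ in $K$, then $K\subseteq X$.
\end{lemma}
{\em Proof.} We may assume that $\X$ is closed under complements. Let $A$ meet all generic sets of the form $G\setminus(g_1X\cup\dots\cup g_nX)$, where $g_i\in G$ and $X\in\X$. If $X$ is not generic, then each such set is generic, so it meets $K$. This gives (i).

In (ii), $X$ is generic by (i). Suppose that $g\in K\setminus X$. The coset $g(K\cap X)$ is disjoint from $X$, so $K$ is covered by $G\setminus X$ and $g^{-1}(G\setminus X)$. By (i), $G\setminus X$ is generic too, which contradicts Lemma \ref{basic}(ii). \hfill $\blacksquare$\\

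For groups we need two more facts. The first comes from \cite{Ne}; for part (ii), see also \cite[14.5.11]{Ro}.

\begin{fact}\label{neumann}
(i) If a group is the union of $n$ subgroups, then one of them has index at most $n$.\\
(ii) If there is a finite bound on the sizes of the conjugacy classes of a group, then its derived subgroup is finite.
\end{fact}

The second follows from the classification of finite simple groups, since by \cite{Jo} no non-trivial law holds in infinitely many alternating groups or finite simple groups of Lie type.

\begin{fact}\label{simple}
For each $e\geq 1$, there are only finitely many finite simple groups of exponent dividing $e$, up to isomorphism.
\end{fact}

\section{$\pmb{\omega}$-categorical rings with fsg}

We begin with rings, where the method is easiest to see.\\

\noindent
{\em Proof of Theorem \ref{rings}.} Let $R$ be a $\emptyset$-definable ring whose additive group has fsg. For $r\in R$, the set $\{x\in R: rx,xr\in R^{00}\}$ is a definable additive subgroup of finite index, so it contains $R^{00}$. Hence, $R^{00}$ is an ideal. By Lemma \ref{basic}, it is enough to prove that $R$ is nilpotent when $(R,+)$ is connected and has fsg.

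We use induction on the number of $\emptyset$-definable ideals, and assume $R\neq\{0\}$. It suffices to show that the $\emptyset$-definable two-sided ideal $I=\{v\in R: Rv=\{0\}\}$ is non-zero. Indeed, $R/I$ is then nilpotent by induction, and $R^k\subseteq I$ implies $R^{k+1}=\{0\}$.

Let $n\geq 2$ bound the sizes of the subrings of $R$ generated by one element. Take $A$ from Lemma \ref{test} for $n$ and the family of additive subgroups
$$\ann(v)=\{x\in R: xv=0\},\quad v\in R.$$
Choose a non-zero finite subring $K\supseteq A$, a minimal left ideal $M$ of $K$, and $v\in M\setminus\{0\}$. We check that $|Kv|\leq n$.

This is clear if $Kv=\{0\}$. Otherwise, $Kv=M$ is a finite simple $K$-module. By Schur's lemma and Wedderburn's theorem, $F=\End_K(M)$ is a finite field, and by the density theorem, $K$ maps onto $\End_F(M)$. This matrix ring contains a field with $|M|$ elements, which is generated as a ring by one element. A preimage of that element in $K$ generates a subring with at least $|M|$ elements. So, $|M|\leq n$.

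Therefore, $K\cap\ann(v)$ has index at most $n$ in $K$. By Lemma \ref{test}(i), the subgroup $\ann(v)$ is generic, that is, of finite index in $R$. By connectedness, it equals $R$. Thus, $v$ is a non-zero element of $I$. \hfill $\blacksquare$

\section{$\pmb{\omega}$-categorical groups with fsg}

For groups there is one additional step, which produces a nilpotent normal subgroup.

\begin{lemma}\label{conjugates}
Let $G$ be a connected $\emptyset$-definable group with fsg, and let $v\in G$. If the set $\{x\in G:[v,v^x]=1\}$ is generic, then the normal closure $N$ of $v$ in $G$ is nilpotent.
\end{lemma}
{\em Proof.} Put $Y(u,w)=\{x\in G:[u,w^x]=1\}$, and write $u\perp w$ if this set is generic. We have
$$Y(w,u)=Y(u,w)^{-1},\qquad Y(u^g,w)=Y(u,w)g,$$
$$Y(u_1u_2^{-1},w)\supseteq Y(u_1,w)\cap Y(u_2,w).$$
By Lemma \ref{basic}(ii), the relation $\perp$ is symmetric, and each $w^\perp=\{u\in G:u\perp w\}$ is a normal subgroup of $G$. Since $v\perp v$, we get $N\leq v^\perp$. So, for every $w\in N$ we have $v\in w^\perp$, and hence $N\leq w^\perp$.

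Let $B$ be a finite set meeting all generic sets of the form $Y(u,w)$. For every $w\in N$, we obtain
$$N=\bigcup_{b\in B}C_N(w^b).$$
The subgroups $C_N(w^b)=C_N(w)^b$ all have the same index in $N$, so $[N:C_N(w)]\leq |B|$ by Fact \ref{neumann}(i). By Fact \ref{neumann}(ii), $N'$ is finite. As $N'$ is normal in $G$, its centralizer is a definable subgroup of finite index, and so equals $G$. Thus, $N$ is nilpotent of class at most $2$. \hfill $\blacksquare$\\

\noindent
{\em Proof of Theorem \ref{groups}.} By Lemma \ref{basic}, it is enough to prove that a connected $\emptyset$-definable group $G$ with fsg is nilpotent. We use induction on the number of $\emptyset$-definable normal subgroups, and assume $G\neq\{1\}$. By Lemma \ref{basic}(i) and the induction hypothesis, the quotient of $G$ by any non-trivial $\emptyset$-definable normal subgroup is nilpotent. So, it suffices to show that $Z(G)\neq\{1\}$.

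Let $e$ be the exponent of $G$. By Fact \ref{simple}, there is $n\geq e$ which bounds the orders of the finite simple groups of exponent dividing $e$. Take $A$ from Lemma \ref{test} for $n$ and the family consisting of the centralizers $C_G(v)$ and the sets
$$X(y,v)=\{x\in G: [y,x]\mbox{ commutes with }v\},\quad y,v\in G.$$
Choose a non-trivial finite subgroup $K\supseteq A$ and a minimal normal subgroup $M$ of $K$. Then $M=T_1\times\dots\times T_k$ with each $T_i$ simple, and if $M$ is non-abelian, then $K$ permutes the factors transitively by conjugation. Fix $v\in T_1\setminus\{1\}$. We will show that $v\in Z(G)$.

\begin{claim}\label{c1}
The set $X(v,v)=\{x\in G:[v,v^x]=1\}$ is generic.
\end{claim}
{\em Proof of Claim \ref{c1}.} We apply Lemma \ref{test}(i). If $M$ is abelian, then $X(v,v)$ contains $K$. If $M$ is simple, then $X(v,v)$ contains $C_K(v)$, whose index in $K$ is at most $|M|\leq n$. In the remaining case, $L=N_K(T_1)$ is a proper subgroup of $K$. For $x\in K\setminus L$, the element $v^x$ lies in a factor other than $T_1$, so it commutes with $v$. Hence, $X(v,v)$ contains $K\setminus L$, and two left translates of this set cover $K$. \hfill $\square$

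\begin{claim}\label{c2}
The group $M$ is abelian, and $H:=K/C_K(M)$ is nilpotent.
\end{claim}
{\em Proof of Claim \ref{c2}.} Let $F$ be the subgroup generated by all nilpotent normal subgroups of $G$. It is invariant, hence $\emptyset$-definable, and it is locally nilpotent by Fitting's theorem. By Claim \ref{c1} and Lemma \ref{conjugates}, $v\in F$. So, $M\leq F$, and $G/F$ is nilpotent by induction.

Now, $M$ is a non-trivial normal subgroup of the finite nilpotent group $K\cap F$, so it meets $Z(K\cap F)$ non-trivially. Since $Z(K\cap F)$ is normal in $K$, minimality gives $M\leq Z(K\cap F)$. Thus, $M$ is abelian, and $H$ is a quotient of $K/(K\cap F)$, which embeds in $G/F$. \hfill $\square$

\begin{claim}\label{c3}
$|H|\leq e$.
\end{claim}
{\em Proof of Claim \ref{c3}.} The action of $H$ on $M$ is faithful and irreducible. By Schur's lemma, $Z(H)$ generates a subfield of the finite division ring $\End_H(M)$. Hence, $|Z(H)|\leq e$, because $t^e=1$ has at most $e$ solutions in a field. Moreover, if $z\in Z(H)$ fixes $v$, then $z-1$ is not invertible, so $z=1$.

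Let $x\mapsto\bar x$ be the quotient map $K\to H$, and take any $y\in K$ with $\bar y\in Z_2(H)$. Then $x\mapsto[\bar y,\bar x]$ is a homomorphism $K\to Z(H)$. By the previous paragraph, its kernel has index at most $e$ and is equal to $K\cap X(y,v)$. By Lemma \ref{test}(ii), the kernel is all of $K$, which means that $\bar y\in Z(H)$.

We have shown that $Z_2(H)=Z(H)$. Since $H$ is nilpotent, $H=Z(H)$, and so $|H|\leq e$. \hfill $\square$\\

By Claim \ref{c3}, $C_K(v)$ has index at most $n$ in $K$. By Lemma \ref{test}(i), the subgroup $C_G(v)$ is generic, that is, of finite index in $G$. As $G$ is connected, $v$ is a non-trivial element of $Z(G)$. \hfill $\blacksquare$

\end{document}
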